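\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ricci}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\inj}{\operatorname{inj}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the spectra comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Cerocchi's upper bound for the eigenvalues of a manifold $(Y,g)$ which has a Gromov-Hausdorff approximation of non zero absolute degree onto a manifold $(X,g_0)$ of bounded geometry, and whose volume is at most slightly larger than that of $X$. We recover the original error terms, with an explicit threshold for the approximation. The proof uses no isoperimetric or Sobolev inequality and no iteration, and the required barycenter map is constructed directly.
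\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to simplify the proof of a theorem of F. Cerocchi \cite{Ce}, which bounds the spectrum of a manifold $(Y,g)$ by that of a nearby manifold $(X,g_0)$ when nothing is known about the curvature of $Y$. All manifolds are compact, connected, without boundary and of the same dimension $n\geq2$. Eigenvalues are written $0=\lambda_0<\lambda_1\leq\cdots$, with multiplicity.

K. Fukaya \cite{Fu} showed that eigenvalues are upper semicontinuous under measured Gromov-Hausdorff convergence, and continuous if the sectional curvature stays bounded. J. Cheeger and T. Colding \cite{CC} obtained continuity from a lower Ricci bound. J. Portegies \cite{Po} proved upper semicontinuity under intrinsic flat convergence without loss of volume. These are statements about limits, whereas Cerocchi's theorem gives an explicit error for every eigenvalue of a given pair of manifolds.

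A map $f:Y\to X$ is a \emph{Gromov-Hausdorff $\varepsilon$-approximation} if it changes distances by at most $\varepsilon$ and has $\varepsilon$-dense image. We put
\[
b(\alpha)=\frac2\alpha\int_0^{\alpha/2}\cosh^{n-1}t\,dt,\qquad
Z(\alpha,\Lambda)=\Big(1+b(\alpha)\sqrt{\Lambda+(n-1)\alpha^2}\Big)^n .
\]

\begin{thm}[\cite{Ce}, Theorem 1.2]\label{main}
Let $D,i_0,\kappa>0$. Suppose that $\diam(X,g_0)\leq D$, that $\inj(X,g_0)\geq i_0$, and that the sectional curvature of $X$ satisfies $|\sigma_0|\leq\kappa^2$. Set
\[
\varepsilon_0(n,i_0,\kappa)=\frac1\kappa\Big(\frac{\kappa i_0}{15\sqrt n}\Big)^{16/13}.
\]
Let $f:(Y,g)\to(X,g_0)$ be a continuous Gromov-Hausdorff $\varepsilon$-approximation of non zero absolute degree, with
\begin{equation}\label{eps}
0<\varepsilon<\min\bigg\{\varepsilon_0(n,i_0,\kappa);\ \frac1\kappa\Big(\frac{(10/9)^{2/n}-1}{20(n+1)}\Big)^4\bigg\},
\end{equation}
and assume that
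\begin{equation}\label{vol}
\big[1-10n(n+1)(\kappa\varepsilon)^{1/4}\big]\Vol(Y)<\Vol(X).
\end{equation}
Then, for every $i\in\N$,
\[
\lambda_i(Y,g)\leq\big(1+C_1(\kappa\varepsilon)^{1/16}\big)\big(1+C_2(\kappa\varepsilon)^{1/8}\big)\,\lambda_i(X,g_0),
\]
where
\[
C_1=14(n-1)\sqrt{n+1},\qquad C_2=4(n+1)(2n+1)\,e^n\,Z\big(\kappa D,D^2\lambda_i(X,g_0)\big).
\]
\end{thm}

\begin{rmk}\label{rem}
\begin{enumerate}
\item The constant $C_1$ is that of \cite{Ce}, and $C_2$ is smaller than the one there. Indeed $b(\alpha)=2/H(\alpha)$ is one of the two positive summands of the constant $B(\alpha)$ of \cite{Ce}, which it replaces. Dimension $2$ needs no separate treatment.
\item In \cite{Ce}, $\varepsilon_0(n,i_0,\kappa)$ is a universal constant whose value is not printed; the reader is referred to L. Sabatini's thesis \cite{Sa}. We have not had access to the thesis, and we prove the theorem with the explicit value above. Example \ref{torus} shows that, whatever Sabatini's value is, our range \eqref{eps} contains that of \cite{Ce} when $\kappa i_0$ is small and when it is large. In between we can only certify this up to a factor depending on $n$.
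\item The metric information on $f$ is used only through the inequality
\begin{equation}\label{short}
d(f(y),f(y'))\leq d(y,y')+\varepsilon\qquad(y,y'\in Y).
\end{equation}
The degree is used only to know that every map homotopic to $f$ is surjective \cite{Ep}.
\end{enumerate}
\end{rmk}

As in \cite{Ce}, we deform $f$ to a map $F$ whose pointwise energy $e_y(F)=|d_yF|^2$ (Hilbert-Schmidt norm) is at most slightly larger than $n$, and we pull eigenfunctions back by $F$. The deformation is Theorem \ref{bary}. The second step is the following statement.

\begin{prop}\label{tech}
Suppose that $\Ric_{g_0}\geq-(n-1)\kappa^2$ and $\diam(X,g_0)\leq D$, with $\kappa>0$. Let $F:Y\to X$ be a surjective Lipschitz map with $e_y(F)\leq nL^2$ almost everywhere, and define $\eta$ by $L^n\Vol(Y)=(1+\eta)\Vol(X)$. Then $\eta\geq0$ and, for every $i\in\N$,
\[
\lambda_i(Y,g)\leq L^2\big(1+\sqrt{72\,n\,\eta\,Z}\,\big)^2\lambda_i(X,g_0),
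\]
where $Z=Z(\kappa D,D^2\lambda_i(X,g_0))$.
\end{prop}

The overall plan is Cerocchi's, but each of its three ingredients is obtained more directly.

First, \cite{Ce} bounds gradients of sums of eigenfunctions using Gallot's isoperimetric inequalities, symmetrization, a Sobolev inequality and Moser's iteration. In Section 2 we differentiate a single function of one variable. This is the semigroup argument behind F.-Y. Wang's Harnack inequality (\cite{Wa}; see also \cite{BGL}), applied to gradients.

Second, \cite{Ce} splits $Y$ according to the size of the Jacobian and proves a stability theorem for the arithmetic-geometric inequality. In Section 3 both are replaced by the one-line inequality \eqref{amgm}.

Third, \cite{Ce} quotes the map $F$ from \cite{Sa}. In Section 4 we construct it in full, as the center of mass of a cone-shaped weight. Centers of mass go back to H. Karcher \cite{Ka}, their use for sharp energy bounds to G. Besson, G. Courtois and S. Gallot \cite{BCG}, and their application to Gromov-Hausdorff approximations to Sabatini. Related constructions of almost volume non-increasing maps from distance functions appear in \cite{Iv} and \cite{BI}. We claim no novelty for the barycenter method itself.

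Besides the properties of the degree recalled above, we use only Bochner's formula, the maximum and minimax principles, the comparison theorems of Rauch and Bishop-Gromov \cite{Pe}, Rademacher's theorem and the area formula \cite{Fe}.

\section{An analytic tool}

Let $\Delta\geq0$ be the Laplacian of $X$ and let $P_t=e^{-t\Delta}$. We write $\mathcal A(\lambda)$ for the span of the eigenfunctions with eigenvalue at most $\lambda$. The $L^2$ norms are not normalized by the volume.

\begin{prop}\label{grad}
Suppose that $\Ric_{g_0}\geq-(n-1)\kappa^2$ and $\diam(X,g_0)\leq D$, with $\kappa>0$. For $\lambda\geq0$ and $u\in\mathcal A(\lambda)$,
\[
\Vol(X)\,\|du\|_\infty^2\leq16\,Z(\kappa D,D^2\lambda)\,\|du\|_2^2 .
\]
\end{prop}

\noindent\textbf{Proof.} Put $k=(n-1)\kappa^2$. If $u_t$ solves the heat equation and $q_t=|du_t|^2$, Bochner's formula and the Cauchy-Schwarz inequality give
\begin{equation}\label{boch}
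(\partial_t+\Delta)q_t\leq2kq_t-2|\nabla du_t|^2,\qquad |dq_t|\leq2\sqrt{q_t}\,|\nabla du_t| .
\end{equation}
Hence $\phi=\sqrt{q_t+a}$ satisfies $(\partial_t+\Delta)\phi\leq k\phi$ for every constant $a>0$. The maximum principle and the limit $a\to0$ give the classical Bakry-\'Emery estimate \cite{BGL}:
\begin{equation}\label{BE}
|dP_th|\leq e^{kt}P_t|dh|\qquad(h\in C^\infty(X)).
\end{equation}

Now let $r=(\lambda+k)^{-1/2}$ and $T=r^2/2$. Since $u\in\mathcal A(\lambda)$, we can run the heat equation backwards: $u_t=e^{(T-t)\Delta}u$ is a solution with $u_T=u$ and $\|du_0\|_2^2\leq e^{2\lambda T}\|du\|_2^2$. Fix $x\in X$ and $x'\in B_r(x)$. Let $\gamma:[0,T]\to X$ be a minimizing geodesic from $x'$ to $x$, and set
\[
\Phi(t)=(P_{T-t}\,q_t)(\gamma(t)),\qquad c(t)=e^{k(T-t)}\,r/T .
\]
By \eqref{boch} and \eqref{BE},
\[
\Phi'\leq P_{T-t}\Big(2kq_t-2|\nabla du_t|^2+2c\sqrt{q_t}\,|\nabla du_t|\Big)(\gamma(t))\leq\Big(2k+\frac{c^2}2\Big)\Phi .
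\]
As $2kT\leq1$, we have $\int_0^Tc^2/2\,dt\leq e-1$. Therefore
\[
|du|^2(x)\leq e^{2kT+e-1}(P_Tq_0)(x').
\]
Integrate over $x'\in B_r(x)$. Since $P_T$ preserves integrals and $2(k+\lambda)T=1$,
\[
\Vol(B_r(x))\,|du|^2(x)\leq e^{e}\,\|du\|_2^2\leq16\,\|du\|_2^2 .
\]

It remains to check that $\Vol(X)\leq Z(\kappa D,D^2\lambda)\Vol(B_r(x))$, which is trivial if $r\geq D$. Let $r<D$, $\alpha=\kappa D$ and $I(t)=\int_0^t\cosh^{n-1}\geq\sinh t$. The duplication formula for $\sinh$ gives
\[
n\int_0^\alpha\sinh^{n-1}t\,dt\leq2^nn\int_0^{\alpha/2}I^{n-1}I'\,dt=(\alpha\,b(\alpha))^n .
\]
By the Bishop-Gromov inequality,
\[
\frac{\Vol(X)}{\Vol(B_r(x))}\leq\frac{\int_0^\alpha\sinh^{n-1}t\,dt}{\int_0^{\kappa r}\sinh^{n-1}t\,dt}\leq\Big(\frac{b(\alpha)D}{r}\Big)^n\leq Z(\kappa D,D^2\lambda).\quad\Box
\]

\section{Comparison of spectra through a map of bounded energy}

\noindent\textbf{Proof of Proposition \ref{tech}.} Replacing $g$ by $L^2g$, we may assume that $L=1$. Let $a_1\geq\dots\geq a_n$ be the singular values of $d_yF$, and let $J=a_1\cdots a_n$. Since $\sum a_j^2\leq n$, the arithmetic-geometric inequality gives $J\leq1$ and
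\begin{equation}\label{amgm}
(a_1-1)^2\leq\sum_j(a_j-1)^2\leq2n-2\sum_ja_j\leq2n(1-J^{1/n})\leq2n(1-J).
\end{equation}
As $F$ is surjective, the area formula shows that every continuous $\varphi\geq0$ on $X$ satisfies
\begin{equation}\label{area}
\int_X\varphi\leq\int_Y(\varphi\circ F)\,J\leq\int_Y\varphi\circ F .
\end{equation}

Let $u\in\mathcal A(\lambda)$ with $\lambda=\lambda_i(X,g_0)$, and put $M=\|du\|_\infty$ and $V=\Vol(X)$. We apply \eqref{area} three times.
\begin{itemize}
\item With $\varphi=1$, we get $\eta\geq0$ and $\int_Y(1-J)\leq\eta V$.
\item With $\varphi=u^2$, we get $\|u\circ F\|_2\geq\|u\|_2$.
\item With $\varphi=M^2-|du|^2$, we get $\int_Y|du|^2\circ F\leq\|du\|_2^2+M^2\eta V$.
\end{itemize}
Almost everywhere on $Y$ we have $|d(u\circ F)|\leq|du|\circ F+M|a_1-1|$. Take $L^2$ norms and use \eqref{amgm}, then Proposition \ref{grad} and $4(1+\sqrt{2n})\leq\sqrt{72n}$:
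\[
\|d(u\circ F)\|_2\leq\|du\|_2+(1+\sqrt{2n})\,M\sqrt{\eta V}\leq\big(1+\sqrt{72\,n\,\eta\,Z}\,\big)\|du\|_2 .
\]
Thus $u\mapsto u\circ F$ embeds $\mathcal A(\lambda)$, which has dimension at least $i+1$, into the Lipschitz functions on $Y$. On its image the Rayleigh quotient is at most $(1+\sqrt{72n\eta Z})^2\lambda$. The minimax principle concludes the proof. $\Box$

\section{Comparison of spectra through a Gromov-Hausdorff approximation}

\subsection{Proof of Theorem \ref{main}}
We first construct the map.

\begin{thm}\label{bary}
Suppose that $\inj(X,g_0)\geq i_0$ and $|\sigma_0|\leq\kappa^2$, and let $0<\tau\leq\frac1{25n}$. Let $f:Y\to X$ be a continuous map satisfying \eqref{short}, with
\[
0<\varepsilon\leq\min\{\tau i_0/5;\ \tau^2/\kappa\}.
\]
Then $f$ is homotopic to a Lipschitz map $F$ such that $e_y(F)\leq nL^2$ almost everywhere, where $L=e^{4n(n+1)\tau}$.
\end{thm}

\noindent\textbf{Proof.} Multiplying all lengths in $X$ and $Y$ by $\tau/\varepsilon$ does not change the energy. So we may assume that $\varepsilon=\tau$, $i_0\geq5$ and $\kappa\leq\tau$.

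Suppose that $d(x,z)<5$ and put $t=\kappa\,d(x,z)$, so that $t^2\leq\tau/n$. By Rauch's comparison, the Jacobian of $\exp_x$ at $\exp_x^{-1}(z)$ lies between $(\sin t/t)^{n-1}$ and $(\sinh t/t)^{n-1}$, and the Hessian of $\frac12d(\cdot,z)^2$ at $x$ is at least $t\cot t$. Both $\sin t/t$ and $t\cot t$ are at least $\cos t\geq e^{-t^2}$, and $\sinh t/t\leq e^{t^2}$. Hence \emph{the Jacobian lies in $[e^{-\tau},e^\tau]$ and the Hessian is at least $e^{-\tau}$}.

For $y\in Y$ and $z,x\in X$ define
\begin{gather*}
w(y,z)=\max_{y'\in Y}\big(1-d(y,y')-d(f(y'),z)\big)_+,\\
m(y)=\int_Xw(y,z)\,dz,\qquad E_y(x)=\frac12\int_Xd(x,z)^2\,w(y,z)\,dz .
\end{gather*}
The function $w$ is $1$-Lipschitz in each variable. Write $p=f(y)$. The choice $y'=y$ and the inequality \eqref{short} give, respectively, the two bounds
\begin{equation}\label{cone}
(1-d(p,z))_+\leq w(y,z)\leq(1+\tau-d(p,z))_+ .
\end{equation}
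Let $\omega$ be the volume of the Euclidean unit ball, and let
\[
m_0=\int_{\R^n}(1-|\xi|)_+\,d\xi=\frac{\omega}{n+1}.
\]

\smallskip
\emph{Step 1: $E_y$ has a unique minimum point, close to $p$.}
Let $x'$ be any minimum point. Then $d(p,x')\leq2+2\tau$, since otherwise every point of the support of $w(y,\cdot)$ would be closer to $p$ than to $x'$. If $d(p,x)\leq1$, a minimizing geodesic from $x'$ to $x$ stays within $d(p,x)+d(p,x')$ of $p$, hence within $4+3\tau<5$ of every point of that support. Near this geodesic $E_y$ is smooth, with Hessian at least $e^{-\tau}m(y)$. As $\nabla E_y(x')=0$, we obtain
\begin{equation}\label{conv}
e^{-\tau}m(y)\,d(x,x')\leq|\nabla E_y(x)|=\Big|\int_X\exp_x^{-1}(z)\,w(y,z)\,dz\Big|
\end{equation}
whenever $d(p,x)\leq1$.

Take $x=p$. By \eqref{cone}, the density of $w(y,z)\,dz$ in normal coordinates at $p$ lies between $e^{-\tau}(1-|\xi|)_+$ and $e^\tau(1+\tau-|\xi|)_+$. In particular
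\begin{equation}\label{mass}
e^{-\tau}m_0\leq m(y)\leq e^{(n+2)\tau}m_0 .
\end{equation}
The lower density is even, so subtracting it does not change the first moment. What remains is a nonnegative density supported in $|\xi|\leq1+\tau$. Thus
\[
|\nabla E_y(p)|\leq(1+\tau)\big(m(y)-e^{-\tau}m_0\big)\leq e^\tau(n+3)\,\tau\,m(y),
\]
and \eqref{conv} gives $d(p,x')\leq e^{2\tau}(n+3)\tau\leq3n\tau<\frac14$. We may now take for $x$ in \eqref{conv} any other minimum point, and find $x=x'$. We call this unique point $F(y)$.

\smallskip
\emph{Step 2: $F$ is Lipschitz and homotopic to $f$.}
Let $x=F(y)$ and $d(y,y')\leq\frac12$. Then $d(f(y'),x)\leq\frac12+\tau+\frac14\leq1$, so \eqref{conv} applies to $E_{y'}$ at $x$. Using $\nabla E_y(x)=0$ and \eqref{mass}, we get
\begin{equation}\label{lip}
e^{-2\tau}m_0\,d(F(y),F(y'))\leq\Big|\int_X\exp_x^{-1}(z)\,\big[w(y',z)-w(y,z)\big]\,dz\Big| .
\end{equation}
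The integrand vanishes outside $B_3(x)$ and has norm at most $3\,d(y,y')$, so $F$ is Lipschitz. Since $d(f(y),F(y))<\inj(X,g_0)$, the shortest geodesics from $f(y)$ to $F(y)$ provide a homotopy.

\smallskip
\emph{Step 3: the energy.}
By the theorems of Rademacher and Fubini, almost every $y$ has the following property: $F$ is differentiable at $y$, and so is $w(\cdot,z)$ for almost every $z$. Fix such a $y$, put $x=F(y)$, and let $W_z\in T_yY$ be the gradient of $w(\cdot,z)$. We have $|W_z|\leq1$. Moreover $W_z=0$ if $w(y,z)=0$, because $w\geq0$. By \eqref{cone} and Step 1, this is the case whenever $d(x,z)\geq R:=1+(3n+1)\tau$.

Define a linear map $A:T_yY\to T_xX$ by
\[
Av=\int_{B_R(x)}\langle W_z,v\rangle\,\exp_x^{-1}(z)\,dz .
\]
Dominated convergence in \eqref{lip} gives $e^{-2\tau}m_0|d_yF(v)|\leq|Av|$ for all $v$. Therefore $e^{-2\tau}m_0\sqrt{e_y(F)}\leq|A|$, where $|A|$ is the Hilbert-Schmidt norm.

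The mean of $|A^*\xi|^2$ over the unit sphere of $T_xX$ is $|A|^2/n$, so the mean of $|A^*\xi|$ is at most $|A|/\sqrt n$. Integrating in polar coordinates,
\[
|A|^2=\int_{B_R(x)}\langle W_z,A^*\exp_x^{-1}(z)\rangle\,dz
\leq e^\tau\int_{|\xi|\leq R}|A^*\xi|\,d\xi
\leq e^\tau\,\frac{n\,\omega R^{n+1}}{n+1}\cdot\frac{|A|}{\sqrt n}.
\]
Hence $|A|\leq\sqrt n\,e^\tau R^{n+1}m_0$, and
\[
\sqrt{e_y(F)/n}\leq e^{3\tau}R^{n+1}\leq e^{[3+(n+1)(3n+1)]\tau}\leq e^{4n(n+1)\tau}.\quad\Box
\]

\medskip
\noindent\textbf{End of the proof of Theorem \ref{main}.} It remains to choose $\tau$ and compare constants. Put
\[
s=\kappa\varepsilon,\qquad\theta=\sqrt n\,s^{1/16},\qquad\tau=\frac{\theta^3}{3n^2}=\frac{s^{3/16}}{3\sqrt n},\qquad\delta=n(n+1)\tau .
\]
By concavity $(10/9)^{2/n}-1\leq\frac2{9n}$, so \eqref{eps} gives $90n(n+1)s^{1/4}<1$. Consequently
\[
\theta\leq\frac13,\qquad s^{1/4}=\frac{\theta^4}{n^2}\leq\tau\leq\frac1{81n^2},\qquad\delta\leq\frac{\theta}{18}\leq\frac1{54}.
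\]
In particular $\kappa\varepsilon\leq\tau^2$, while $\varepsilon<\varepsilon_0$ is equivalent to $\varepsilon<\tau i_0/5$. Theorem \ref{bary} yields a map $F$ with $L=e^{4\delta}$. It is homotopic to $f$, hence surjective, and Proposition \ref{tech} applies.

The number $10n(n+1)s^{1/4}$ is at most $1/9$ and at most $10\delta$, so \eqref{vol} gives $\Vol(Y)\leq(1+12\delta)\Vol(X)$. Thus
\[
\eta\leq e^{(4n+12)\delta}-1\leq10n\delta\,e^{10n\delta}\leq\tfrac{10}3(n+1)\,\theta^3e^{n/5}.
\]
We use the inequality $(1+\sqrt a)^2\leq(1+t)(1+a/t)$ with $a=72n\eta Z$ and $t=6n\theta$. Proposition \ref{tech} then gives
\[
\lambda_i(Y,g)\leq e^{8\delta}(1+6n\theta)\cdot\big(1+40n(n+1)\,e^{n/5}Z\,s^{1/8}\big)\,\lambda_i(X,g_0).
\]
For the first factor, $e^{8\delta}\leq1+12\delta\leq1+\frac23\theta$, so
\[
e^{8\delta}(1+6n\theta)\leq1+8n\theta=1+8n^{3/2}s^{1/16}\leq1+C_1s^{1/16}.
\]
The last step holds because $(n-1)^2(n+1)\geq\frac38n^3$. For the second factor, $e^{4n/5}\geq2n$ and $2n+1\geq5$ give $40n(n+1)e^{n/5}Z\leq C_2$. $\Box$

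\subsection{An example}
We finally justify Remark \ref{rem} (2). Nothing above depends on this discussion.

\begin{exmp}[Flat tori]\label{torus}
Sabatini's theorem, as stated in \cite[Theorem 4.1]{Ce}, asserts that for $\varepsilon$ below his threshold a continuous $\varepsilon$-approximation is homotopic to a $C^1$ map of pointwise energy at most $nL^2$, where $L^2=1+20(n+1)(\kappa\varepsilon)^{1/4}$.

Let $X=\R^n/(2i_0\mathbb Z)^n$, which satisfies $|\sigma_0|\leq\kappa^2$ for every $\kappa$. Let $Y=(X,c^2g_0)$, with $0<c<1$ and $(1-c)\sqrt n\,i_0<\varepsilon$. The identity is an $\varepsilon$-approximation of degree one. The inequality $\eta\geq0$ of Proposition \ref{tech} forces $L\geq1/c$ for all such $c$, hence $L^2\geq1+2\varepsilon/(\sqrt n\,i_0)$. It follows that Sabatini's threshold is at most
\[
\frac1\kappa\big(10(n+1)\sqrt n\,\kappa i_0\big)^{4/3}.
\]
Since $16/13<4/3$, this is smaller than our $\varepsilon_0$ once $\kappa i_0$ is below a constant depending on $n$. On the other hand, if $\kappa i_0\geq15\sqrt n\,(90n(n+1))^{-13/4}$, the minimum in \eqref{eps} equals its second term, which is also imposed in \cite{Ce}. In both cases our range of $\varepsilon$ contains that of \cite{Ce}. The remaining values of $\kappa i_0$ lie in a compact subinterval of $(0,\infty)$ depending only on $n$. There Sabatini's threshold can exceed ours, if at all, only by a factor depending on $n$.
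\end{exmp}

\begin{thebibliography}{BCG}

\bibitem[BGL]{BGL} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem[BCG]{BCG} G. Besson, G. Courtois, S. Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. 5 (1995), 731--799.

\bibitem[BI]{BI} D. Burago, S. Ivanov, \emph{Boundary rigidity and filling volume minimality of metrics close to a flat one}, Ann. of Math. 171 (2010), 1183--1211.

\bibitem[Ce]{Ce} F. Cerocchi, \emph{A spectra comparison theorem and its applications}, arXiv:1301.1315.

\bibitem[CC]{CC} J. Cheeger, T. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. III}, J. Differential Geom. 54 (2000), 37--74.

\bibitem[Ep]{Ep} D. B. A. Epstein, \emph{The degree of a map}, Proc. London Math. Soc. 16 (1966), 369--383.

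\bibitem[Fe]{Fe} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem[Fu]{Fu} K. Fukaya, \emph{Collapsing of Riemannian manifolds and eigenvalues of Laplace operator}, Invent. Math. 87 (1987), 517--547.

\bibitem[Iv]{Iv} S. Ivanov, \emph{Gromov-Hausdorff convergence and volumes of manifolds}, St. Petersburg Math. J. 9 (1998), 945--959.

\bibitem[Ka]{Ka} H. Karcher, \emph{Riemannian center of mass and mollifier smoothing}, Comm. Pure Appl. Math. 30 (1977), 509--541.

\bibitem[Pe]{Pe} P. Petersen, \emph{Riemannian geometry}, 3rd ed., Springer, 2016.

\bibitem[Po]{Po} J. W. Portegies, \emph{Semicontinuity of eigenvalues under intrinsic flat convergence}, arXiv:1401.5017.

\bibitem[Sa]{Sa} L. Sabatini, PhD thesis, Theorem 4.4.1; cited here as reported in \cite[Theorem 4.1]{Ce}.

\bibitem[Wa]{Wa} F.-Y. Wang, \emph{Logarithmic Sobolev inequalities on noncompact Riemannian manifolds}, Probab. Theory Related Fields 109 (1997), 417--424.

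\end{thebibliography}

\end{document}
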